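\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\lS}{\mathsf S}
\newcommand{\lF}{\mathsf F}
\newcommand{\lC}{\mathsf C}
\newcommand{\lB}{\mathsf B}

\title[Estimating Projective Dimension and Regularity]{Estimating Projective Dimension and Regularity Requires Exponential Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the projective dimension or the regularity of a homogeneous ideal is complete for exponential space, in any characteristic. The lower bound holds for ideals with three generators and for very coarse estimates. In $n$ variables, it is $\EXPSPACE$-hard to distinguish projective dimension $n$ from projective dimension at most $n^{\varepsilon}$, and regularity at least $2^{2^{cn}}$ from regularity at most $2^{2^{n^\varepsilon}}$.
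\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $I$ be a homogeneous ideal of $R=K[x_1,\dots,x_n]$, given by generators with coefficients in the prime field. This paper answers the following question.

\begin{qst}\label{Q1}
What is the computational complexity of finding the projective dimension and the Castelnuovo--Mumford regularity of $R/I$? Can they be found, or at least estimated, in polynomial space?
\end{qst}

Both numbers can be read from a minimal free resolution. By work of Mayr and Meyer \cite{MM} and of Bayer and Stillman \cite{BS}, that resolution can involve doubly exponential degrees. Bayer and Mumford \cite{BM} use regularity as the measure of how costly such computations are, so it would be useful to estimate it in advance. The size of the resolution does not rule this out. For instance, the dimension and the degree of a variety can be computed in polynomial space; see \cite{AGOS} for the history and for recent improvements. Moreover, although ideal membership is $\EXPSPACE$-complete in general, for homogeneous ideals it can be decided in polynomial space \cite{Mayr}.

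The known lower bounds for homological invariants are far below exponential space. Woodroofe \cite{Woodroofe} showed that computing regularity is NP-hard for edge ideals. B\"urgisser and Lotz \cite{BL} used homogeneous ideal membership to show that computing Hilbert polynomials and sheaf cohomology is hard for polynomial space. We know of no earlier result in the literature that excludes a polynomial space algorithm for either invariant in Question~\ref{Q1}.

We prove that exponential space is necessary, even for three generators and even if one accepts a very large error.

\begin{thm}\label{main}
There is a constant $c>0$ such that the following holds for every field $K$ and every $0<\varepsilon<1$. Given three forms generating an ideal $I\subset R=K[x_1,\dots,x_n]$, it is $\EXPSPACE$-hard to distinguish between the cases
\begin{enumerate}
\item[(A)] $\pd(R/I)=n$ and $\reg(R/I)\ge 2^{2^{cn}}$;
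\item[(B)] $\pd(R/I)\le n^\varepsilon$ and $\reg(R/I)\le 2^{2^{n^\varepsilon}}$.
\end{enumerate}
This remains true when the forms have degree $O(\log^3 n)$ and two of them are powers of variables.
\end{thm}

A matching upper bound follows from standard linear algebra, so both problems are $\EXPSPACE$-complete (Corollary~\ref{complete}). The number three cannot be lowered, since $\pd(R/I)\le2$ when $I$ has two generators.

Burch \cite{Burch} and Bruns \cite{Bruns} showed that three-generated ideals can have arbitrarily complicated resolutions. Bruns's construction takes a resolution as its input, so it does not give an efficient reduction. We use instead a device of McCullough \cite{McC}: modulo powers of variables, suitable monomials extract the coefficients of a single form. Beder, McCullough, N\'u\~nez-Betancourt, Seceleanu, Snapp and Stone \cite{BMNSSS} nested this device to keep the degree small. These constructions exhibit socle elements, and hence bound our invariants from below. Most of our work goes into making the invariants small in case (B).

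Section~\ref{S2} fixes conventions and states the results that we quote. Section~\ref{S3} constructs the ideals and proves Theorem~\ref{main}. Section~\ref{S4} contains the upper bound, some special cases and two questions.

\section{Preliminaries}\label{S2}

For a finitely generated graded $R$-module $M$, write $\beta_{i,j}=\dim_K\Tor_i^R(M,K)_j$. Then $\pd M$ is the largest $i$, and $\reg M$ is the largest $j-i$, for which $\beta_{i,j}\ne0$. By the Auslander--Buchsbaum formula, every associated prime of $M$ has height at most $\pd M$. If $M$ has a nonzero socle element of degree $j$, then $\beta_{n,n+j}\neq0$, so $\pd M=n$ and $\reg M\ge j$. If $I$ is generated in degrees at most $d$, then by Caviglia and Sbarra \cite{CS}
\begin{equation}\label{CSbound}
\reg(R/I)\le (2d)^{2^n}.
\end{equation}

An ideal is encoded by a list of variables and a list of generators. Each generator is a list of terms, with coefficients in binary and exponents in unary. The class $\EXPSPACE$ consists of the problems that a Turing machine can solve in space $2^{s^{O(1)}}$ on inputs of length $s$. All reductions are polynomial time many-one reductions.

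A \emph{word} is a monomial in a finite set of commuting \emph{letters}, and its length $|u|$ is its degree. A \emph{presentation} $\Pi$ is a finite set of relations $u_i=v_i$ between words. We write $u\sim v$ if there is a \emph{derivation} from $u$ to $v$, that is, a sequence of replacements $wu_i\leftrightarrow wv_i$. The class of $u$ is denoted by $[u]$. We use the standard fact that
\begin{equation}\label{finite}
[u]\text{ is infinite}\iff u\sim uw\text{ for some word }w\ne1.
\end{equation}
Indeed, by Dickson's lemma an infinite class contains words $v$ and $vw$ with $w\ne1$, and then $u\sim vw\sim uw$. Conversely, $u\sim uw$ gives $u\sim uw^j$ for all $j$.

\begin{thm}[Mayr--Meyer \cite{MM}]\label{MM}\leavevmode
\begin{enumerate}
\item Given $(\Pi,u,v)$, it is $\EXPSPACE$-hard to decide whether $u\sim v$.
\item There is an integer $c_0$ such that, if $(\Pi,u,v)$ has size $s$ and $u\sim v$, then some derivation from $u$ to $v$ uses only words of length at most $2^{2^{c_0s}}$.
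\item For each $k\ge1$ there is a presentation $\Gamma_k$, computable in time polynomial in $k$, that has between $k$ and $O(k)$ letters and $O(k)$ relations of bounded length. It has letters $\lS,\lF,\lC,\lB$ such that the words of $[\lS\lC]$ divisible by $\lS$ or by $\lF$ are exactly $\lS\lC$ and $\lF\lC\lB^{2^{2^k}}$.
\end{enumerate}
\end{thm}

By \eqref{finite}, the class $[\lS\lC]$ in part (3) is finite.

\section{A Family of Ideals Encoding the Word Problem}\label{S3}

We store the answer to a word problem in the annihilator of one monomial.

\begin{dfn}
Let $R=K[x_1,\dots,x_n,a]$, with $a$ a distinguished variable. A \emph{marked ideal of order} $e\in\{1,2,\dots,\infty\}$ is a pair $(I,f)$, where $I$ is a homogeneous ideal, $f\ne1$ is a monomial in $x_1,\dots,x_n$, and
\[
I:f=(x_1,\dots,x_n,a^e).
\]
Here $a^\infty=0$.
\end{dfn}

If $e<\infty$, then $a^{e-1}f$ is a nonzero socle element of $R/I$ of degree at least $e$.

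The next lemma is McCullough's device \cite{McC}, in the form that we need.

\begin{lemma}\label{select}
Let $A$ be a polynomial ring and let $I\subset A$ be generated by elements $g_{j,i}$, where $1\le j\le r$ and $0\le i\le3$. For $\alpha,\beta\ge4$ set
\[
G_j=\sum_{i=0}^3 g_{j,i}\,p^{3-i}q^i,\qquad I^+=(p^\alpha,q^\beta,G_1,\dots,G_r)\subset A[p,q],
\]
and let $\sigma=p^{\alpha-1}q^{\beta-1}$. The component of $A[p,q]/I^+$ of degree $\alpha+\beta-2$ in $p,q$ is $(A/I)\sigma$. Consequently
\[
I^+:\sigma f=(p,q)+(I:f)\qquad\text{for all }f\in A.
\]
\end{lemma}

\begin{proof}
Work modulo $(p^\alpha,q^\beta)$. The only nonzero monomial in $p,q$ of degree $\alpha+\beta-2$ is $\sigma$. Those of degree $\alpha+\beta-5$ are $p^{\alpha-4+i}q^{\beta-1-i}$ for $0\le i\le 3$, and
\[
p^{\alpha-4+i}q^{\beta-1-i}G_j=g_{j,i}\,\sigma .
\]
This proves the first assertion. The second follows because $p\sigma=q\sigma=0$.
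\end{proof}

The construction has three steps. We describe the first two now.

\medskip
\noindent\textbf{Step 1: compression.}
Start with a marked ideal of order $e$, generated by $r\ge4$ linearly independent forms of the same degree $d\ge2$. Divide the generators into groups of four, filling the end of the last group with zeros. Apply Lemma~\ref{select} with two new variables and $\alpha=\beta=d+3$. The result $(I^+,\sigma f)$ is a marked ideal of order $e$, generated by $\lceil r/4\rceil+2$ forms of degree $d+3$. These forms are again linearly independent: the coefficients of $p^3$ in the $G_j$ are independent, and the two pure powers have larger degree in $p,q$.

Repeat until three generators remain; this nesting is a variant of the one in \cite{BMNSSS}. There are $O(\log r)$ rounds, and the last round starts with exactly four generators. We call the result a \emph{compressed} marked ideal, and we again denote it by $(I,f)$ and its ring by $R$. It has the following properties.
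\begin{enumerate}
\item[(C1)] $I=(p^D,q^D,G)$, where $\deg G=D$ and $\deg f\ge D$.
\item[(C2)] $G=g_0p^3+g_1p^2q+g_2pq^2+g_3q^3$, where $g_0,\dots,g_3$ are linearly independent forms of positive degree in the other variables. In particular $p\nmid G$.
\item[(C3)] For every $\alpha\ge D$, the pair $\bigl((p^\alpha,q^D,G),\,p^{\alpha-D}f\bigr)$ is a marked ideal of order $e$.
\end{enumerate}
Property (C3) is Lemma~\ref{select}, applied in the last round with a larger exponent. Each round adds two variables and two terms. If we start with quadrics and a variable $f$, then at the end $D=O(\log r)$ and $\deg f=O(\log^2r)$.

\medskip
\noindent\textbf{Step 2: the test ideal.}
Let $(I,f)$ be compressed. Put $A=R[y]$ and $m=\deg f+1-D\ge1$. The four forms
\[
T_0=a^mG,\qquad T_1=fy,\qquad T_2=a^mp^D,\qquad T_3=a^mq^D
\]
have the same degree. Put $W=A[P,Q]$ and
\[
J=\bigl(P^4,\;Q^4,\;T_0P^3+T_1P^2Q+T_2PQ^2+T_3Q^3\bigr)\subset W.
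\]

\begin{eg}
In $K[x_1,x_2,a]$ consider the ideal $(x_1^2,x_1x_2,ax_2,g)$, marked by $x_1$. It has order $1$ for $g=ax_1-ax_2$ and order $\infty$ for $g=x_2^2$. One round of compression gives $D=5$, $f=x_1p^4q^4$ and
\[
G=x_1^2p^3+x_1x_2p^2q+ax_2pq^2+gq^3 .
\]
Then $m=5$, the ring $W$ has $8$ variables, and
\[
J=\bigl(P^4,\;Q^4,\;a^5GP^3+x_1p^4q^4yP^2Q+a^5p^5PQ^2+a^5q^5Q^3\bigr).
\]
The next theorem shows that $\pd(W/J)$ is $8$ for the first choice of $g$ and $7$ for the second.
\end{eg}

\begin{thm}\label{test}
Let $(I,f)$ be a compressed marked ideal of order $e$. There is an exact sequence of graded $W$-modules
\[
0\longrightarrow H\longrightarrow W/J\longrightarrow M\longrightarrow0
\]
with the following properties.
\begin{enumerate}
\item $H$ is cyclic, and its annihilator is generated by $a^e$ and all the variables other than $a$.
\item No associated prime of $M$, as an $A$-module, contains $(a,p,y)$.
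\end{enumerate}
If $e=\infty$, then (2) also holds for $W/J$. In particular, $\depth(W/J)=0$ if and only if $e<\infty$.
\end{thm}

Grading by the degree in $P,Q$ gives a decomposition $W/J=N_0\oplus\dots\oplus N_6$ into finitely generated $A$-modules. Lemma~\ref{select} identifies $N_6$. Before proving the theorem, we control the other summands.

\begin{lemma}\label{hankel}
For $j\le5$ we have $\pd_AN_j\le2$.
\end{lemma}

\begin{proof}
The modules $N_0,N_1,N_2$ are free, and $N_3$ is the cokernel of a nonzero map $A\to A^4$. Up to the order of the bases, $N_5$ is the cokernel of
\[
\Theta=\begin{pmatrix}T_0&T_1&T_2\\ T_1&T_2&T_3\end{pmatrix}\colon A^3\longrightarrow A^2,
\]
and $N_4$ is the cokernel of its transpose. The maximal minors of $\Theta$ are
\begin{align*}
\Delta_1&=T_0T_2-T_1^2=a^{2m}p^DG-f^2y^2,\\
\Delta_2&=T_0T_3-T_1T_2=a^{2m}q^DG-a^mp^Dfy,\\
\Delta_3&=T_1T_3-T_2^2=a^mq^Dfy-a^{2m}p^{2D}.
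\end{align*}
They are nonzero, so the transpose of $\Theta$ is injective and $\pd_A N_4\le1$.

Suppose that an irreducible polynomial $\pi$ divides all three minors. It then divides
\[
q^D\Delta_2+p^D\Delta_3=a^{2m}(q^{2D}G-p^{3D})\ne0,
\]
so it does not involve $y$. Hence $\pi$ divides each coefficient of each $\Delta_i$ as a polynomial in $y$. From $\pi\mid f^2$ we get $\pi\nmid a$. From $\pi\mid a^{2m}p^{2D}$ we then get $\pi=p$, up to a scalar. Finally $\pi\mid a^{2m}q^DG$ contradicts (C2).

Thus the minors have no common factor. The kernel of $\Theta$ has rank one and $A$ is factorial, so this kernel is freely generated by $(\Delta_3,-\Delta_2,\Delta_1)$. Therefore $\pd_AN_5\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
We write $I$ also for its extension to $A$. Let $T=(T_0,\dots,T_3)=a^mI+(fy)$, so that $N_6\cong A/T$. Since $a\nmid fy$, every ideal $L\subset A$ satisfies
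\begin{equation}\label{colon}
\bigl(a^mL+(fy)\bigr):a^m=L+(fy).
\end{equation}
Let $H\subset W/J$ be generated by $P^3Q^3a^mf$. By Lemma~\ref{select} and \eqref{colon}, its annihilator is
\[
(P,Q)+\bigl((I+(fy)):f\bigr)=(P,Q,y)+(I:f).
\]
This proves (1).

As an $A$-module, $M=(W/J)/H$ is the direct sum of $N_0,\dots,N_5$ and
\[
N=A/\bigl(a^m(I+(f))+(fy)\bigr).
\]
By \eqref{colon}, there is an exact sequence
\[
0\longrightarrow A/(I+(f))\xrightarrow{\ a^m\ }N\longrightarrow A/(a^m,fy)\longrightarrow0 .
\]
The variable $y$ is a nonzerodivisor on the left term, and the right term has projective dimension $2$. Together with Lemma~\ref{hankel}, this shows that every associated prime of $M$ either omits $y$ or has height at most $2$. This proves (2).

If $e=\infty$, then $a$ is a nonzerodivisor on $H$, so (2) passes to $W/J$, and $W/J$ has no socle. If $e<\infty$, then $H$ is a nonzero submodule of finite length.
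\end{proof}

At this point the order of $(I,f)$ changes the projective dimension only by one. The last step enlarges this difference, and makes it visible in the regularity, without adding generators.

\medskip
\noindent\textbf{Step 3: substitution.}
Take a second compressed marked ideal $(I',f')$, of \emph{finite} order $e'$, in a ring $R'$ with new variables. Write
\[
I'=(h_1,h_2,h_3),\qquad h_1=(p')^{D'},\quad h_2=(q')^{D'},\quad h_3=G'.
\]
Let $z_1,\dots,z_l$ be the variables of $W$ other than $a,p,y$. Put $\widetilde R=R'[z_1,\dots,z_l]$ and define $\varphi\colon W\to\widetilde R$ by
\[
\varphi(a)=h_1,\qquad\varphi(p)=h_2,\qquad\varphi(y)=h_3,\qquad\varphi(z_i)=z_i^{D'} .
\]
The map $\varphi$ multiplies degrees by $D'$. The ideal $\widetilde J=\varphi(J)\widetilde R$ is generated by three forms, two of which are $P^{4D'}$ and $Q^{4D'}$. The only variable not sent to a monomial is $y$, which occurs in one term and to the first power. Hence $\widetilde J$ can be written down in polynomial time.

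\begin{thm}\label{amplify}
With this notation, the following hold.
\begin{enumerate}
\item If $e<\infty$, then $\depth(\widetilde R/\widetilde J)=0$ and $\reg(\widetilde R/\widetilde J)\ge e'$.
\item If $e=\infty$, then $\pd(\widetilde R/\widetilde J)\le\dim W$ and
$\reg(\widetilde R/\widetilde J)\le D'\bigl(\reg(W/J)+\dim W\bigr)$.
\end{enumerate}
\end{thm}

The map $\varphi$ is not flat. The point of the next lemma is that only $(a,p,y)$-torsion can detect this.

\begin{lemma}\label{tor}
Let $X$ be a $W$-module in which no nonzero element is killed by a power of $(a,p,y)$. Then $\Tor_i^W(X,\widetilde R)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $U=K[a,p,y]$. The map $\varphi$ is the composite of $W\to W\otimes_UR'=R'[z]$ with the free extension $z_i\mapsto z_i^{D'}$. Since $W$ is free over $U$, it suffices to prove that $\Tor_i^U(X,R')=0$ for $i>0$.

The module $\Tor^U_i(K,R')$ is the $i$th Koszul homology of $h_1,h_2,h_3$. It vanishes for $i\ge2$, because $h_1,h_2$ is a regular sequence. Give the variables of $U$ degree $D'$. Then $R'$ is a nonnegatively graded $U$-module, so its minimal graded free resolution has the form
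\[
0\longrightarrow F_1\longrightarrow F_0\longrightarrow R'\longrightarrow0,
\]
with free modules of possibly infinite rank. Thus $\Tor_i^U(X,R')=0$ for $i\ge2$, and $\Tor_1^U(X,R')$ embeds in $X\otimes_UF_1$.

Next consider the geometric fiber of $(h_1,h_2,h_3)$ over a point other than the origin. On this fiber $(p',q')$ takes finitely many values, and none of them is $(0,0)$, since every $h_i$ lies in $(p',q')$. By (C2), at each of these values $G'$ becomes a nonconstant polynomial in the remaining variables. So the fiber is empty or of pure codimension $3$. A local map from a regular ring to a Cohen--Macaulay ring is flat if its fiber has the expected dimension \cite[Theorem 23.1]{Matsumura}. Hence each $R'[1/h_i]$ is flat over $U$.

It follows that every element of $\Tor_1^U(X,R')$ is killed by a power of $(a,p,y)$. The module $X\otimes_UF_1$ is a direct sum of copies of $X$, so it has no such element other than $0$.
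\end{proof}

\begin{proof}[Proof of Theorem~\ref{amplify}]
Suppose that $e=\infty$. By Theorem~\ref{test}, Lemma~\ref{tor} applies to $W/J$. So $\varphi$ carries the minimal free resolution of $W/J$ to a free resolution of $\widetilde R/\widetilde J$, with all shifts multiplied by $D'$. Both bounds in (2) follow.

Suppose that $e<\infty$. Lemma~\ref{tor} applies to $M$, so $H\otimes_W\widetilde R$ embeds in $\widetilde R/\widetilde J$. This cyclic module has its generator in nonnegative degree, and up to that shift it is
\[
R'/\bigl((p')^{eD'},(q')^{D'},G'\bigr)\ \otimes_K\ K[z_1,\dots,z_l]/(z_1^{D'},\dots,z_l^{D'}).
\]
By (C3), the first factor has a nonzero socle element of degree at least $e'$. Its product with $(z_1\cdots z_l)^{D'-1}$ gives a nonzero socle element of $\widetilde R/\widetilde J$ of degree at least $e'$. This proves (1).
\end{proof}

It remains to supply the two marked ideals.

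\begin{thm}\label{supply}
In each case below, one can compute in polynomial time a marked ideal generated by at least four linearly independent quadratic monomials and binomials, and marked by a variable.
\begin{enumerate}
\item Given $(\Pi,u,v)$, one whose order is finite if and only if $u\sim v$.
\item Given $k$ in unary, one with between $k$ and $O(k)$ variables, with $O(k)$ generators, and of finite order at least $2^{2^k}/L_0$, where $L_0$ is an absolute constant.
\end{enumerate}
\end{thm}

Both parts come from homogenizing a presentation, as in \cite{BS}, and adding some monomials.

\begin{lemma}\label{encode}
Let $\Pi$ be a presentation, and let $u,v\ne1$ be words such that $[u]$ is finite. Let $L$ bound the lengths of $u$, $v$ and the words in $\Pi$. One can compute in polynomial time a marked ideal $(I,f)$, where $f$ is a variable and $I$ is generated by quadratic monomials and binomials, with the following properties.
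\begin{enumerate}
\item Its order $e$ is finite if and only if $[u]$ contains a multiple of $v$.
\item If the shortest such multiple has length $\ell$, then $e\ge\ell/L$.
\end{enumerate}
The numbers of variables and of generators are linear in the number of letters plus the total length of $u$, $v$ and the relations.
\end{lemma}

\begin{proof}
For each nonempty word $b_1\cdots b_j$ among $u$, $v$ and the sides of the relations, introduce letters $t_1,\dots,t_j$ and relations $t_1=b_1$ and $t_i=t_{i-1}b_i$. Then replace that word by its abbreviation $t_j$. All words in the new relations have length at most $2$. Two words are equivalent in the new presentation exactly when their expansions are equivalent in $\Pi$, and each letter expands to a word of length between $1$ and $L$.

Let $x_1,\dots,x_n$ be all the letters, and let $f$ and $t$ be the abbreviations of $u$ and $v$. The class $[f]$ is finite. It contains a multiple of $t$ exactly when $[u]$ contains a multiple of $v$, and any such multiple of $t$ has length at least $\ell/L$.

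Let $I\subset K[x_1,\dots,x_n,a]$ be generated by
\[
at,\qquad fx_1,\dots,fx_n,\qquad a^{2-|w|}w-a^{2-|w'|}w'\quad\text{for each new relation }w=w'.
\]
The ideal $I:f$ is homogeneous and proper, and it contains $x_1,\dots,x_n$. So $(I,f)$ is a marked ideal of some order $e$.

If $[f]$ contains a multiple of $t$, then $f$ lies in the ideal obtained from $I$ by setting $a=1$. Homogenizing gives $a^jf\in I$ for some $j$, so $e<\infty$.

Conversely, suppose that $e<\infty$. Define a linear functional $\lambda$ on the forms of degree $e+1$ by sending the monomial $a^{e+1-|w|}w$ to $1$ if $w\in[f]$, and to $0$ otherwise. It kills all monomial multiples of the binomial generators. By \eqref{finite}, it also kills all monomial multiples of the $fx_i$. Since $a^ef\in I$ and $\lambda(a^ef)=1$, it does not kill every monomial multiple of $at$. Thus $[f]$ contains a multiple of $t$ of length at most $e$. This completes the proof of (1) and proves (2).
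\end{proof}

\begin{proof}[Proof of Theorem~\ref{supply}]
For (2), apply Lemma~\ref{encode} to $\Gamma_k$ with $u=\lS\lC$ and $v=\lF$.

For (1), we must first make the relevant class finite. Let $s$ be the size of $(\Pi,u,v)$, and put $k=c_0s$ and $E=2^{2^k}$. Take a new letter $h$. In each relation of $\Pi$, multiply the shorter side by a power of $h$ so that the two sides have the same length, and call the result $\Pi^h$. Pad $u$ and $v$ in the same way, obtaining words $\bar u$ and $\bar v$ of equal length. If $u\sim v$, we can pad every word of the derivation in Theorem~\ref{MM}(2) to length $|\bar u|+E$. This gives
\begin{equation}\label{fuel}
\bar uh^E\sim\bar vh^E\quad\text{in }\Pi^h.
\end{equation}

Take $\Gamma_k$ on a disjoint set of letters, and replace $\lB$ by $\lB h$ in all its relations. Let $\Pi^*$ consist of these relations and those of $\Pi^h$. Set $u^*=\lS\lC\bar u$ and $v^*=\lS\lC\bar v$. For a word $w$, let $\omega(w)$ be its total degree in $h$ and the letters of $\Pi$, minus its degree in $\lB$. Every relation of $\Pi^*$ preserves $\omega$. Erasing $h$ and the letters of $\Pi$ maps $[u^*]$ into the finite class $[\lS\lC]$ of $\Gamma_k$. These two facts bound the lengths of the words in $[u^*]$, so this class is finite.

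If $u\sim v$ in $\Pi$, then by Theorem~\ref{MM}(3) and \eqref{fuel},
\[
u^*\sim\lF\lC\lB^Eh^E\bar u\sim\lF\lC\lB^Eh^E\bar v\sim v^*.
\]
Conversely, suppose that $u^*\sim v^*w$. Erasing $h$ and the letters of $\Pi$, and using Theorem~\ref{MM}(3), we see that $w$ contains no letter of $\Gamma_k$. Since $\omega(u^*)=\omega(v^*)$, it follows that $w=1$. Now erasing $h$ and the letters of $\Gamma_k$ gives $u\sim v$ in $\Pi$. So Lemma~\ref{encode}, applied to $(\Pi^*,u^*,v^*)$, gives the required marked ideal.

In both cases we keep a maximal linearly independent subset of the generators. It has at least four elements, since there are at least four monomials $fx_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We reduce from the word problem. Given $(\Pi,u,v)$ of size $s$, apply Steps 1 and 2 to the marked ideal of Theorem~\ref{supply}(1). This gives $J\subset W$, generated in degrees $O(\log^2s)$. Let $t$ be the largest of $s$, $\dim W$, these degrees, and a large constant depending on $\varepsilon$. Put $k=t^{\lceil2/\varepsilon\rceil}$, which is polynomial in $s$.

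Let $(I',f')$ be the compression of the marked ideal of Theorem~\ref{supply}(2) for this $k$, and carry out Step 3. Then $D'=O(\log k)$, and the number $n$ of variables of $\widetilde R$ satisfies $k\le n\le c_1k$ for an absolute constant $c_1$. The generators of $\widetilde J$ have degree $O(\log^3n)$ and are computed in polynomial time.

If $u\sim v$, then Theorem~\ref{amplify}(1) gives $\pd(\widetilde R/\widetilde J)=n$ and
\[
\reg(\widetilde R/\widetilde J)\ge2^{2^k}/L_0\ge2^{2^{cn}},\qquad c=1/(2c_1).
\]
If $u\not\sim v$, then Theorem~\ref{amplify}(2) and \eqref{CSbound} give $\pd(\widetilde R/\widetilde J)\le t\le n^\varepsilon$ and
\[
\reg(\widetilde R/\widetilde J)\le D'\bigl((2t)^{2^t}+t\bigr)\le2^{2^{t^2}}\le2^{2^{n^\varepsilon}}.\qedhere
\]
\end{proof}

\begin{cor}\label{approx}
Let $0<\varepsilon<1$. No polynomial space algorithm returns, for every three-generated homogeneous ideal in $n$ variables, a number between $\pd(R/I)$ and $n^{1-\varepsilon}\pd(R/I)$.
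\end{cor}

\begin{proof}
Such an algorithm would separate the two cases of Theorem~\ref{main} for $\varepsilon/2$. This would put $\EXPSPACE$ inside polynomial space, contradicting the space hierarchy theorem.
\end{proof}

\section{The Upper Bound, Special Cases and Questions}\label{S4}

We first check that exponential space suffices. The method is the usual one for ideal membership; compare \cite{Mayr}.

\begin{cor}\label{complete}
Each of the following problems is $\EXPSPACE$-complete, both for arbitrary homogeneous ideals $I$ and for ideals generated by three forms.
\begin{enumerate}
\item Given $I$, decide whether $\depth(R/I)=0$.
\item Given $I$ and $k$, decide whether $\pd(R/I)\ge k$.
\item Given $I$, and $k$ in unary, decide whether $\reg(R/I)\ge2^{2^k}$.
\end{enumerate}
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{main}. For the upper bound, let $s$ be the input length. By \eqref{CSbound}, we need only compute the numbers $\beta_{i,j}$ with $j\le(2s)^{2^s}+s$, one at a time.

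Let $V_{i,j}$ be the degree $j$ part of the $i$th term of the Koszul complex on the variables of $R$, and let $\partial_{i,j}\colon V_{i,j}\to V_{i-1,j}$ be the differential. Let $\mu_{i,j}$ be the matrix whose columns are the elements of $V_{i,j}$ obtained by multiplying a basis vector of the exterior power, a monomial and a generator of $I$. The induced differential of the Koszul complex of $R/I$ has rank
\[
\rho_{i,j}=\rank\,[\,\partial_{i,j}\mid\mu_{i-1,j}\,]-\rank\mu_{i-1,j},
\]
and so
\[
\beta_{i,j}=\dim V_{i,j}-\rank\mu_{i,j}-\rho_{i,j}-\rho_{i+1,j}.
\]
The rows and columns of these matrices are indexed by strings of $2^{O(s)}$ bits, and each entry can be computed from its indices in space $2^{O(s)}$. The rank of a matrix over a prime field can be computed in space polylogarithmic in its size \cite{IMR,Mulmuley,Borodin}. Recomputing the entries whenever they are needed, we obtain $\beta_{i,j}$ in space $2^{O(s)}$.
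\end{proof}

For the first problem, one can bound the degrees of the generators instead of their number.

\begin{cor}
Deciding whether $\depth(R/I)=0$ is $\EXPSPACE$-complete for ideals generated by quadratic monomials and binomials.
\end{cor}

\begin{proof}
Let $(I,f)$ be the marked ideal of Theorem~\ref{supply}(1), of order $e$, and let $y$ be a new variable. There is an exact sequence
\[
0\longrightarrow \bigl(K[a]/(a^e)\bigr)(-1)\xrightarrow{\ f\ }R[y]/(I,fy)\longrightarrow R[y]/(I,f)\longrightarrow0 .
\]
Since $y$ is a nonzerodivisor on the right term, the middle term has depth $0$ exactly when $e<\infty$.
\end{proof}

One cannot bound both. If the number and the degrees of the generators are fixed, then $\pd(R/I)$ is bounded by a theorem of Ananyan and Hochster \cite{AH}. Passing to an infinite field, cutting by a maximal regular sequence of linear forms and applying \eqref{CSbound} then bounds $\reg(R/I)$. Only matrices of polynomial size are needed in the proof of Corollary~\ref{complete}, so both invariants can be found in polynomial time.

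The degrees in Theorem~\ref{main} are nevertheless small enough that Corollary~\ref{approx} also holds when every coefficient, zero or not, is listed in the input. Such a list has length $2^{O(\log^4n)}$. An algorithm using space polynomial in this length would put $\EXPSPACE$ inside quasi-polynomial space, which again contradicts the space hierarchy theorem.

We leave two questions open.

\begin{qst}
How slowly can the degrees of the three forms grow with $n$ in Theorem~\ref{main}?
\end{qst}

\begin{qst}
Is it $\EXPSPACE$-hard to distinguish projective dimension $n$ from projective dimension at most $n^\varepsilon$ for ideals generated by any number of quadrics?
\end{qst}

\end{document}
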